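\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{Question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\ATB}{\operatorname{ATB}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\ee}{\epsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Gradient curves of infinite length]{Gradient curves of infinite length in spaces with nonnegative Ricci curvature}
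\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge4$ we construct a noncollapsed limit of manifolds of nonnegative Ricci curvature, and a proper convex function on it, such that almost every gradient curve is bounded and has infinite length. The space is smooth outside one point and is bi-Lipschitz to $\R^n$ with distortion arbitrarily close to $1$. On the other hand, bounded self-contracted curves in any noncollapsed $\RCD(K,n)$-space have finite $p$-variation for every $p>1$. We also prove that noncollapsed $\RCD(K,n)$-spaces are all angularly totally bounded only when $n\le2$. These results give negative answers to questions of Lebedeva, Ohta and Zolotov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-contracted curves and gradient curves}

A map $\gamma$ from an interval to a metric space $(X,d)$, continuous or not, is \emph{self-contracted} if $t\mapsto d(\gamma(t),\gamma(T))$ is non-increasing on $\{t\le T\}$ for every $T$. The definition is due to Daniilidis, Ley and Sabourau \cite{DLS}. Its main examples are the \emph{gradient curves} of a convex function $f$. By these we mean the locally absolutely continuous curves $\gamma:[0,\infty)\to X$ such that, for all $z\in X$ and almost all $s$,
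\begin{equation}\label{EVI}
\frac{d}{ds}\,\frac12 d\big(\gamma(s),z\big)^2\le f(z)-f\big(\gamma(s)\big).
\end{equation}
The basic problem is whether such curves have finite length when they are bounded. The answer is known to be affirmative in:
\begin{itemize}
\item Euclidean spaces \cite{MP,DLS,DDDL} and finite-dimensional normed spaces \cite{ST},
\item complete Riemannian and Finsler manifolds \cite{DDDR,Z},
\item several classes of spaces with an upper curvature bound \cite{Oh,Z},
\item finite-dimensional Alexandrov spaces with a lower curvature bound \cite{LOZ}.
\end{itemize}
See \cite{DT} for more recent developments.

Lebedeva, Ohta and Zolotov proved that gradient curves of convex functions are also self-contracted in locally compact $\RCD$-spaces, that is, under a synthetic lower \emph{Ricci} bound. They asked whether rectifiability holds there, in particular in $\RCD(K,N)$-spaces with $N<\infty$ \cite[Sections 6 and 9]{LOZ}.

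One counter-example can be read off from later work of Pan and Wei \cite{PW}. Their Ricci limit spaces contain a snowflaked line, and its segments are self-contracted and unrectifiable. However, such a line has no rectifiable subarcs, so it is not a gradient curve, and the spaces are collapsed. Thus two problems remain: the original one about gradient curves, and the one about \emph{noncollapsed} spaces. The latter are the $\RCD(K,n)$-spaces whose measure is the Hausdorff measure $\HH^n$ \cite{DG2}; they are the direct generalization of $n$-dimensional Alexandrov spaces.

\subsection{Main theorems}

Our first theorem settles both problems in the negative. Denote by $g_E$ the Euclidean metric of $\R^n$ and by $o$ the origin.

\begin{theorem}[Gradient curves of infinite length]\label{main}
Let $n\ge4$ and $0<\ee<1$. There are a continuous Riemannian metric $g$ on $\R^n$, smooth outside $o$, and a proper, locally Lipschitz function $f\ge0$, vanishing only at $o$, with the following properties.
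\begin{enumerate}[{\rm (1)}]
\item We have $(1-\ee)g_E\le g\le(1+\ee)g_E$, and $g$ is a uniform limit of smooth complete metrics with $\Ric\ge0$. In particular, $(\R^n,d_g,\HH^n)$ is a noncollapsed $\RCD(0,n)$-space, all of whose tangent cones are Euclidean.
\item The function $f$ is convex along every minimizing geodesic.
\item Every gradient curve of $f$ which starts outside a fixed hyperplane converges to $o$ and has infinite length.
\end{enumerate}
\end{theorem}

The singular point cannot be removed, by \cite{DDDR}. On smooth manifolds, the corresponding statement is the absence of a uniform estimate.

\begin{theorem}[No length bound under $\Ric\ge0$]\label{smooth}
Let $n\ge4$, $0<\ee<1$ and $L>0$. There is a smooth metric $g$ on $\R^n$ with $\Ric_g\ge0$ and $(1-\ee)g_E\le g\le(1+\ee)g_E$, for which some smooth, proper, strictly convex function has a gradient curve of length greater than $L$ in the unit ball.
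\end{theorem}

Rectifiability fails only by a small margin, as the next theorem shows.

\begin{theorem}[Finite $p$-variation]\label{pvar}
Let $(X,d,\HH^n)$ be a noncollapsed $\RCD(K,n)$-space with $n\ge2$ and $\HH^n(B_1(x))\ge v>0$. For every $p>1$ there is $C=C(n,K,v,p)$ such that every self-contracted curve $\gamma$ in $B_1(x)$ satisfies
\[ \sum_{i=1}^{k-1}d\big(\gamma(t_i),\gamma(t_{i+1})\big)^p\le C\qquad\text{for all }t_1<\dots<t_k. \]
Moreover, for $0<r\le1$, the image of $\gamma$ is covered by at most $Cr^{-p}$ balls of radius $r$.
\end{theorem}

Larger balls are handled by scaling. Thus for $n\ge4$ and $p\ge1$, bounded self-contracted curves have finite $p$-variation in all noncollapsed $\RCD(K,n)$-spaces if and only if $p>1$. The same holds for bounded gradient curves of convex functions. The spaces of \cite{PW} show that noncollapsing is needed in Theorem~\ref{pvar}.

\subsection{Angular total boundedness}

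Write $\wt\angle ypz$ for the angle at $p$ of the Euclidean comparison triangle. Following \cite{LOZ}, a point $p$ satisfies $\ATB(\ee)$, where $0<\ee<\pi/2$, if there are $L$ and $R$ such that among any $L$ points of $B_R(p)\setminus\{p\}$ there are two with $\wt\angle y_ipy_j<\ee$. It is asked in \cite[Section 9]{LOZ} whether this condition holds locally in $\RCD(K,N)$-spaces.

Noncollapsed $\RCD(K,n)$-spaces with $n\le2$ are Alexandrov spaces \cite{LS}, so they satisfy the condition by \cite{LOZ}. This is the optimal range.

\begin{theorem}[Failure of $\ATB$]\label{noATB}
For every $n\ge3$ there is a noncollapsed $\RCD(0,n)$-space containing points $y_j\to o$, $y_j\ne o$, with $\wt\angle y_ioy_j\ge\pi/2$ for all $i\ne j$. In particular, $o$ satisfies $\ATB(\ee)$ for no $\ee$.
\end{theorem}

We do not decide whether rectifiability holds in dimension three.

\subsection{Outline of the construction}

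At a point of a gradient curve, the directions in which the function does not increase form a convex cone. If this cone is narrow, we can change the function so that the curve becomes a fine zigzag and its length grows by a definite factor. We call this step \emph{corrugation}. It widens the cone, so it cannot be repeated indefinitely in $\R^n$.

The second step, \emph{twisting}, makes the cone narrow again. It changes the metric in a thin tube about the curve, at an arbitrarily small cost in Ricci curvature. Geodesics approaching the curve are steered by a volume-preserving flow of the normal sphere $\Sph^{n-2}$. When $n\ge4$, such a flow can squeeze an arc into a small cap. Alternating the two steps makes the length as large as we like.

Metrics obtained by slowly twisting the spheres of a cone were used by Colding and Naber \cite{CN} to show that angles need not exist at a regular point, and Theorem~\ref{noATB} is a variation on their example. The use of a small cone angle as a supply of Ricci curvature for a later deformation also appears in \cite{HNW}. Iterated corrugation goes back to Nash \cite{Na}. The main new point here is that twisting can be performed along an arbitrary arc, with compact support, while a convex function and its gradient curve are carried along. Theorem~\ref{pvar} uses the quantitative differentiation argument of Cheeger and Naber \cite{ChN}.

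Section~\ref{sec:desc} states the two steps precisely, and Section~\ref{sec:main} deduces Theorems~\ref{main} and \ref{smooth} from them. Corrugation is treated in Section~\ref{sec:corr}, and twisting in Sections~\ref{sec:cone} and \ref{sec:twist}. Sections~\ref{sec:pvar} and \ref{sec:ATB} contain the proofs of Theorems~\ref{pvar} and \ref{noATB}, and Section~\ref{sec:q} lists two open problems.

\section{Descent curves and their modifications}\label{sec:desc}

Let $(M,g)$ be a smooth Riemannian manifold, possibly incomplete, of dimension $n=m+1\ge4$. A continuous function $f$ is \emph{strictly convex} if every point has a neighborhood and a constant $c>0$ such that $f(\xi(s))-cs^2$ is convex for all unit speed geodesics $\xi$ in that neighborhood.

\begin{definition}[Admissible functions]
A function $u$ is \emph{admissible} if every point has a neighborhood on which $e^{\Lambda u}$ is strictly convex for some $\Lambda>0$.
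\end{definition}

For example, a smooth function with $du\ne0$ and $\Hess u>0$ on $\ker du$ is admissible.

\begin{lemma}\label{adm}
Let $u$ and $v$ be admissible.
\begin{enumerate}[{\rm (1)}]
\item The functions $\max\{u,v\}$ and $\varphi\circ u$, for smooth $\varphi$ with $\varphi'>0$, are admissible.
\item In coordinates, $u$ is locally Lipschitz and semiconvex. Thus its directional derivative $du_x$ is sublinear, and $u(x+X)\ge u(x)+du_x(X)-C|X|^2$ locally uniformly.
\item If $\Omega$ is open and relatively compact, then $u$ is admissible on $\Omega$ for every smooth metric sufficiently close to $g$ in $C^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, for large $\Lambda'$, the function $e^{\Lambda'\varphi(u)}$ is a convex function of $f=e^{\Lambda u}$ with positive derivative. This gives (1). Let $\xi$ be a smooth curve. Comparison with its tangent geodesics shows that the lower symmetric second derivative of $f\circ\xi$ is at least $2c|\xi'|^2-\operatorname{Lip}(f)|\nabla_{\xi'}\xi'|$. Apply this to straight lines in a chart for (2), and to geodesics of the new metric for (3).
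\end{proof}

\begin{definition}[Descent curves and types]
A smooth regular curve $\gamma$, defined on an open interval, is a \emph{descent curve} of an admissible function $u$ if $u\circ\gamma$ is piecewise smooth with negative one-sided derivatives, and $du(X)\ge0$ for all vectors $X$ normal to $\gamma$. An \emph{arc} is the restriction of $\gamma$ to a compact interval.

A \emph{gauge} is a sublinear function $A$ on $\R^m$ which is positive outside $0$. An arc is \emph{of type $A$} if $u\circ\gamma$ is smooth near it and it has a smooth orthonormal normal frame $E_1,\dots,E_m$ such that, in the unit speed parametrization,
\[ du\Big(\sum y_iE_i\Big)\ge|(u\circ\gamma)'|\,A(y)\qquad\text{for all }y\in\R^m. \]
\end{definition}

A descent curve is embedded, since $u\circ\gamma$ is strictly monotone. Both notions are unchanged when $u$ is replaced by $\varphi\circ u$ with $\varphi'>0$. The larger the gauge, the narrower the cone $\{du\le0\}$.

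\begin{definition}[Modifications and gain]
Let $U$ be an open set containing an arc of $\gamma$, and let $\eta>0$. An \emph{$\eta$-modification in $U$} consists of a smooth metric $\wt g$, a $\wt g$-admissible function $\wt u$ and a descent curve $\wt\gamma$ of $\wt u$ for $\wt g$, such that:
\begin{itemize}
\item $\wt g=g$ and $\wt u=u$ outside a compact subset of $U$,
\item $-\eta g\le\wt g-g\le\eta g$, $\ \Ric_{\wt g}\ge\Ric_g-\eta g$ and $u\le\wt u\le u+\eta$,
\item $\wt\gamma$ is obtained from $\gamma$ by replacing the given arc with an arc in $U$.
\end{itemize}
A gauge $A$ \emph{has gain $Q$} if, for every $(M,g,u,\gamma)$, every arc of type $A$, and all $U$ and $\eta$, there is an $\eta$-modification in $U$ in which the new arc is at least $Q$ times as long as the old one. For a compact set $D\subset\R^m$ put
\[ \GG(D):=\sup\{Q\mid\text{some gauge $A$ with $A<1$ on $D$ has gain $Q$}\}. \]
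\end{definition}

Clearly $\GG(D)\ge1$, and $\GG$ is invariant under orthogonal maps. A composition of finitely many sufficiently small modifications is an $\eta$-modification. By a \emph{pointed triangle} we mean a nondegenerate solid triangle in $\R^m$ with a vertex at $0$. Let $e_1,\dots,e_m$ be the standard basis, and let $1\le Q<\infty$.

\begin{proposition}[Corrugation]\label{corr}
If $\GG(\Delta)\ge Q$ for every pointed triangle $\Delta$, then $\GG([0,Le_1])\ge\frac{\sqrt5}2Q$ for every $L>0$.
\end{proposition}

\begin{proposition}[Twisting]\label{twist}
If $\GG([0,Le_1])\ge Q$ for every $L>0$, then $\GG(\Delta)\ge Q$ for every pointed triangle $\Delta$.
\end{proposition}

The proofs are given in Sections~\ref{sec:corr}--\ref{sec:twist}. Starting from $Q=1$ and applying the propositions alternately, we get $\GG([0,e_1])=\infty$. Every gauge is at most a multiple of the Euclidean norm, so the following holds.

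\begin{corollary}\label{gain}
For every $Q$ there is $B>0$ such that the gauge $B|y|$ has gain $Q$.
\end{corollary}

\section{Proofs of Theorems~\ref{main} and \ref{smooth}}\label{sec:main}

Write $x=(t,y)\in\R\times\R^m$ and $r=|y|$.

\begin{proof}[Proof of Theorem~$\ref{main}$]
\textit{Step~$1$: The initial data.}
For small $k>0$, take a rotationally symmetric metric $g_0$ of nonnegative sectional curvature whose inverse on the unit ball is
\begin{equation}\label{gnom}
g_0^{ij}=(1+k|x|^2)(\delta_{ij}+kx_ix_j).
\end{equation}
This is a piece of the sphere of curvature $k$ in central projection, so its geodesics in the unit ball are straight segments. To extend it, take $d\varrho^2+\phi(\varrho)^2g_{\Sph^{n-1}}$ with $\phi$ concave. Let $\phi=k^{-1/2}\sin(\sqrt k\varrho)$ and $|x|=k^{-1/2}\tan(\sqrt k\varrho)$ for $\varrho\le2$, and continue both functions with derivatives close to $1$. For small $k$ we have $(1-\ee/2)g_E\le g_0\le(1+\ee/2)g_E$.

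Let $B:(0,\infty)\to[0,\infty)$ be smooth and non-increasing, with $B(1/4)=1$ and $B=0$ on $[1/2,\infty)$. For $x\ne o$, define $u_0(x)$ as the unique positive solution $c$ of
\[ c=|x|^2+B(c)r. \]
Then $u_0\ge|x|^2$, with equality if $|x|^2\ge1/2$, and $u_0(x)\to0$ as $x\to o$.

The function $u_0$ is admissible on $(\R^n\setminus\{o\},g_0)$. Indeed, off the axis $\{r=0\}$ it is smooth without critical points, and its level sets have positive definite second fundamental form for $g_E$. The same is then true for $g_0$: in the unit ball the geodesics are straight, and outside it the level sets are distance spheres and $\phi'>0$. Near a point of the axis, $u_0$ is the maximum over $|\xi|\le1$ of the smooth local solutions of $c=|x|^2+B(c)\langle\xi,y\rangle$. Their level sets are Euclidean spheres, and they are admissible uniformly in $\xi$.

The two half-axes, directed toward $o$, are descent curves. On them we have $du_0(0,y)=B(t^2)|y|$ and $|\partial_tu_0|=2|t|$.

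\textit{Step~$2$: The metric and the function.}
For $j\ge1$, consider the arcs and their neighborhoods
\[ I_j^\pm=\{1\le\pm10^jt\le2,\ r=0\},\qquad U_j^\pm=\{0.9<\pm10^jt<2.1,\ r<10^{-j-1}\}. \]
The closures of the $U_j^\pm$ are disjoint and lie in $\{u_0<1/4\}$. By Corollary~\ref{gain}, if $B(c)$ grows fast enough as $c\to0$, then each $I_j^\pm$ admits a $2^{-j}\eta$-modification in $U_j^\pm$ whose new arc has length at least $1$. We take $\eta<\min\{k,\ee/4\}$ and perform all these modifications. Denote the results by $g$, $u$ and $\gamma^\pm$.

The metric obtained from finitely many of the modifications is smooth and complete. It has $\Ric\ge0$, because $\Ric_{g_0}=(n-1)kg_0$ on the unit ball. These metrics converge uniformly to $g$. This proves (1), since the $\RCD(0,n)$-condition passes to limits. The function $u$ extends continuously by $u(o)=0$. Every tail of each of the curves $\gamma^\pm$ has infinite length.

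The level sets of $u$ are compact. Hence there is a positive smooth function $\Lambda$ on $(0,\infty)$ such that $f:=\varphi\circ u$, where
\[ \varphi(c)=\int_0^c\exp\Big(\int_1^a\Lambda\Big)\,da, \]
is strictly convex outside $o$. Enlarging $\Lambda$, we may assume that $f$ is Lipschitz near $o$. On a minimizing geodesic through $o$, the function $f$ is convex on each side of $o$ and attains its minimum at $o$, so it is convex. This proves (2).

\textit{Step~$3$: The curves $\gamma^\pm$ are gradient curves.}
Consider a point of $\gamma=\gamma^\pm$ at which $f\circ\gamma$ is differentiable, with unit tangent $T$ and $df(T)=-a<0$. Then $df(-T)=a$. Since $df$ is sublinear and nonnegative on $T^\perp$, we get $df(X)\ge-a\langle T,X\rangle$ for all $X$.

Parametrize $\gamma$ with speed $a$. The speed is bounded on each tail, so the time runs to infinity. Let $X$ be the initial velocity of a minimizing geodesic on $[0,1]$ from $\gamma(s)$ to $z$. For almost every $s$, the first variation inequality gives
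\[ \frac d{ds}\,\frac12d\big(\gamma(s),z\big)^2\le-a\langle T,X\rangle\le df(X)\le f(z)-f\big(\gamma(s)\big). \]

\textit{Step~$4$: The other gradient curves join $\gamma^\pm$.}
By \cite{St}, each point is the start of a unique gradient curve $x(s)$, and $f$ is non-increasing along it. Taking $z=o$ in \eqref{EVI} shows that $f(x(s))$ is integrable, so $x(s)\to o$. Assume that $t\ne0$ at $x(0)$.

Let $\Omega$ be the complement of the axis and of the closures of all $U_j^\pm$. In $\Omega$ the curve solves the usual gradient equation. By \eqref{gnom}, its velocity in $\Omega\cap\{u_0\le1/4\}$ is a negative multiple of
\[ \xi+k\langle x,\xi\rangle x,\qquad\text{where }\xi=\big(2t,(2r+B(u_0))y/r\big). \]
On this set $B(u_0)\ge1$ and $0\le\langle x,\xi\rangle\le2u_0$. Therefore
\begin{equation}\label{funnel}
\dot r<0,\qquad|\dot t|\le3|t||\dot r|.
\end{equation}

Suppose that the curve meets none of the closures of the $U_j^\pm$. The hyperplane $\{t=0\}$ is invariant under the smooth flow in $\Omega$, so $t\ne0$ while the curve is in $\Omega$. By \eqref{funnel} the curve cannot tend to $o$ within $\Omega$. Thus it reaches the axis at a point other than $o$.

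Suppose instead that it meets the closure of some $U_j^\pm$, and consider the last time it does so. At that time $r\le10^{-2}$. By \eqref{funnel}, $|t|$ then changes by a factor of at most $e^{0.03}$ as long as the curve stays in $\Omega$. So the curve reaches the axis before it can approach $o$ or another of these neighborhoods.

In both cases $x(s)$ meets $\gamma^+$ or $\gamma^-$, and follows it from then on by uniqueness. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{smooth}$]
Repeat the construction with a single modification, which gives $I_1^+$ a length greater than $L$. The metric is then smooth. On a small ball about $o$, replace $f$ by $\max\{f,c(1+|x|^2)\}$ with $c>0$ small, so that $f$ becomes strictly convex everywhere. The approximation theorem of Greene and Wu \cite{GW} provides, for each $\eta>0$, a smooth strictly convex function $\hat f$ with $|\hat f-f|\le\eta$.

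Let $x$ and $\hat x$ be the gradient curves of $f$ and $\hat f$ from the initial point of the new arc. Adding the two inequalities \eqref{EVI} gives $d(x(s),\hat x(s))^2\le4\eta s$. By lower semicontinuity of length, $\hat x$ has length greater than $L$ for small $\eta$. It stays in $\{f\le f(x(0))+2\eta\}$, which lies in the unit ball for small $\eta$.
\end{proof}

\section{Corrugation}\label{sec:corr}

\subsection{Coordinates along an arc}\label{coord}

The following conventions are used here and in Section~\ref{sec:twist}. Let $\gamma|_I$ be a unit speed arc of type $A$, with $I=[0,|I|]$. Composing $u$ with an increasing diffeomorphism of $\R$, we assume that $u(\gamma(t))=-t$ near $I$. The normal frame defines Fermi coordinates $(t,y)$, in which $g$ is Euclidean along the axis. Put $r=|y|$.

We work in a tube $\TT=I\times\{r\le r_0\}$, where $r_0$ is so small that a slightly larger tube lies in $U$ and meets $\gamma$ only in its axis. By Lemma~\ref{adm}(2),
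\begin{equation}\label{ubound}
-t+A(y)-Cr^2\le u(t,y)\le-t+Cr\qquad\text{on }\TT.
\end{equation}
Fix a compact interval $I'$ in the interior of $I$, with length as close to $|I|$ as we wish. Let $\beta:\R\to[-1,1]$ be smooth, equal to $1$ near $I'$, equal to $-1$ outside a compact subset of the interior of $I$, and with exactly two zeros. The parameter $\mu>0$ below always satisfies $\mu|\beta'|\le1/2$.

\subsection{Proof of Proposition~\ref{corr}}

Fix $L>0$ and $Q'<Q$.

\textit{Step~$1$: The gauge.}
Let $\Delta_0$ be the triangle with vertices $\pm e_2/2$ and $Le_1$. It contains $[0,Le_1]$. Let $T_\pm\in\R\times\R^m$ be the unit vector in the direction of $(1,\pm e_2/2)$. The three vectors $(1,\pm e_2/2)$, $(1,Le_1)$ are independent and have positive inner products with each other. Hence the cone they span meets $T_\pm+T_\pm^\perp$ in $T_\pm+\Delta_\pm$, where $\Delta_\pm$ is a pointed triangle in $T_\pm^\perp\cong\R^m$.

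Choose gauges $A_\pm$ of gain $Q'$ with $A_\pm<1$ on $\Delta_\pm$. The open convex cones
\[ O_\pm=\{a(T_\pm+X)\mid a>0,\ X\perp T_\pm,\ A_\pm(X)<1\} \]
contain $\{1\}\times\Delta_0$. So there is a compact polytope $\Pi=\{y\mid\max_i\langle\xi_i,y\rangle\le1\}$ which contains $\Delta_0$ in its interior and satisfies $\{1\}\times\Pi\subset O_+\cap O_-$. Put
\[ A(y)=(1+c)\max_i\langle\xi_i,y\rangle, \]
with $c>0$ so small that $A<1$ on $\Delta_0$. We shall show that $A$ has every gain less than $\frac{\sqrt5}2Q'$.

The linear functions $\bar\ell_i=-t+\langle\xi_i,y\rangle$ have three properties.
\begin{enumerate}[(a)]
\item $\bar\ell_i(1,ae_2)<0$ for $|a|\le1/2$.
\item $\max_i\bar\ell_i(X)>0$ if $0\ne X\perp(1,ae_2)$ and $|a|\le1/2$.
\item $\max_i\bar\ell_i(X)/|\bar\ell_i(T_\pm)|>A_\pm(X)$ if $0\ne X\perp T_\pm$.
\end{enumerate}
Property (a) is clear. A nonzero vector with $\max_i\bar\ell_i\le0$ lies in $O_+\cap O_-$, so it has positive inner product with both $T_+$ and $T_-$. This gives (b). If the left side of (c) equals $1$, then $T_\pm+X$ is such a vector, which gives (c).

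\textit{Step~$2$: The zigzag.}
Take an arc of type $A$ and put $\ell_i=\bar\ell_i+\Lambda r^2$. For $\Lambda$ large and then $r_0$ small, $\Hess\ell_i$ is positive on $\ker d\ell_i$, so $\ell_i$ is admissible on $\TT$. By \eqref{ubound} we may also assume
\begin{equation}\label{below}
u\ge\ell_i+c'r\quad\text{on }\TT
\end{equation}
for some $c'>0$.

For small $\lambda>0$, choose a smooth function $\zeta$ supported in $I'$ with $|\zeta|\le\lambda$ and $|\zeta'|\le1/2$. We require that $|\zeta'|=1/2$ near finitely many disjoint compact intervals $J_l$ of total length at least $|I'|-\lambda$. Put $\wt\gamma(t)=(t,\zeta(t)e_2)$.

By (a), the map $t\mapsto-\ell_i(\wt\gamma(t))=t+O(\lambda)$, extended by the identity, is an increasing diffeomorphism of $\R$. Define smooth functions $t_i$ and $v_i$ on $\TT$ by
\[ \ell_i\big(\wt\gamma(t_i(x))\big)=\ell_i(x),\qquad v_i=-t_i+\mu\beta(t_i). \]
Each $v_i$ is a smooth function of $\ell_i$ with positive derivative. Hence $v:=\max_iv_i$ is admissible. Moreover,
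\[ v_i=\ell_i+\mu\beta(t_i)+O(\lambda),\qquad v_i\big(\wt\gamma(t)\big)=-t+\mu\beta(t). \]

Choose $r_0$, $\mu$ and $\lambda$ small, in this order. Then \eqref{below} gives $v<u$ on $\{r=r_0\}$. On the two end discs of $\TT$ we have $t_i=t+O(r_0+\lambda)$, so $\beta(t_i)=-1$ and again $v<u$. Hence the function $\wt u$, equal to $\max\{u,v\}$ in $\TT$ and to $u$ elsewhere, is admissible. It satisfies $u\le\wt u\le u+2\mu$. By \eqref{ubound}, $v>u$ on $\wt\gamma(I')$. Outside $I'$ we have $\wt\gamma=\gamma$. Consequently
\[ \wt u\big(\wt\gamma(t)\big)=-t+\mu\max\{\beta(t),0\}. \]

Along $\wt\gamma$, the metric differs from the Euclidean one by $O(\lambda)$, and $d\ell_i=\bar\ell_i+O(\lambda)$. The strict inequalities (b) and (c) therefore persist for small $\lambda$. By (b), $dv\ge0$ on normal vectors. Where $v$ is not the larger function, the curve is the old descent curve of $u$. So $\wt\gamma$ is a descent curve of $\wt u$.

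Let $T$ be the unit tangent of $\wt\gamma$. All the $v_i$ agree on $\wt\gamma$, so on $\wt\gamma(I')$ we have
\[ \frac{d\wt u(X)}{|d\wt u(T)|}=\max_i\frac{d\ell_i(X)}{|d\ell_i(T)|}. \]
By (c), each arc $\wt\gamma|_{J_l}$ is of type $A_+$ or $A_-$. The required frame is obtained from a constant frame by Gram--Schmidt orthonormalization.

The total length of these arcs tends to $\frac{\sqrt5}2|I'|$ as $\lambda\to0$. Lengthening each of them by the factor $Q'$, in disjoint neighborhoods, completes the proof.\qed

\section{Twisted cones}\label{sec:cone}

\subsection{The model metrics}

Let $m\ge3$, and let $y=r\theta$ be polar coordinates on $\R^m$. Fix a smooth function $\omega$ which is $0$ on $(-\infty,0]$ and $1$ on $[3,\infty)$, with $\omega'>0$ on $(0,3)$. For $\delta,\lambda\in(0,1]$ put
\[ s=s(r)=\delta\log(r/\lambda),\qquad\rho(r)=\int_0^r\omega\big(s(a)\big)\,da. \]
Then $\rho=0$ for $r\le\lambda$, and $\rho''=\delta\omega'/r$. Also $|\rho^{(j)}|\le C_jr^{1-j}$, uniformly in $\delta$ and $\lambda$.

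Let $V$ be a smooth divergence-free vector field on $\Sph^{m-1}$. Let $\tau(s)$ be smooth and non-decreasing, with $\tau'$ supported in $[1,2]$. For $b\in[0,1]$ put $N=(1+b^2\omega(s)^2)^{1/2}$ and
\begin{equation}\label{model}
h_0=N^2dr^2+|r\,d\theta|^2,\qquad h=N^2dr^2+|r\,d\theta-\delta\tau'(s)V\,dr|^2.
\end{equation}
The metrics $h$ are of the kind used in \cite{CN}, written in coordinates in which they are almost Euclidean. In this section, constants do not depend on $b,\delta,\lambda$, and they are uniform for $\tau$ in a $C^\infty$-bounded family. Tensors are measured in the Euclidean norm.

The $h$-gradient of $\int N\,dr$ is the unit field
\[ \nu=\frac1N\Big(\partial_r+\frac{\delta\tau'}rV\Big), \]
where $V$ acts on the variable $\theta$. Its integral curves are therefore geodesics. The shape operator of the spheres $\{r=\mathrm{const}\}$ is
\begin{equation}\label{shape}
\mathcal S=\frac1{Nr}(\mathrm{id}+\delta\tau'\mathcal D),
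\end{equation}
where $\mathcal D$ is the symmetric part of $\nabla V$. Note that $\tr\mathcal D=0$.

\begin{lemma}\label{ricmodel}
For small $\delta$ we have $\Hess_h\rho\ge0$ and
\[ \Ric_h-\Ric_{h_0}\ge-\frac C{r^2}\big(\delta^{3/2}dr^2+\delta^{1/2}|r\,d\theta|^2\big). \]
\end{lemma}

\begin{proof}
The function $\nu\rho=\omega/N$ is nonnegative and non-decreasing in $r$, and $\mathcal S>0$. This proves the first assertion.

The Cartesian derivatives of $h-h_0$ of order $j$ are $O(\delta r^{-j})$. Hence $E:=\Ric_h-\Ric_{h_0}$ is $O(\delta/r^2)$. Its radial component is smaller. By \eqref{shape},
\[ \Ric_h(\nu,\nu)=-\nu(\tr\mathcal S)-\tr\mathcal S^2=\frac{\Ric_{h_0}(\partial_r,\partial_r)}{N^2}-\frac{\delta^2\tau'^2|\mathcal D|^2}{N^2r^2}. \]
Now $\nu-\partial_r/N$ is tangent to the spheres and is $O(\delta)$, and $\Ric_{h_0}$ has no mixed components. It follows that $E(\partial_r,\partial_r)=O(\delta^2/r^2)$. The mixed components of $E$ are handled by
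$2\delta|dr||r\,d\theta|\le\delta^{3/2}dr^2+\delta^{1/2}|r\,d\theta|^2$.
\end{proof}

\subsection{Convex functions on the models}

We next choose $V$, together with a family of gauges which leads from a segment to a triangle.

\begin{lemma}\label{family}
Let $\Delta$ be a pointed triangle in the plane of $e_1,e_2$, whose angle at $0$ is bisected by $e_1$. Let $L>(e^7+1)\max_\Delta|y|$, and let $A_*$ be a gauge with $A_*<1$ on $[0,Le_1]$. Then there are $S>0$, a divergence-free field $V$, and gauges
\[ A_\tau(y)=r\max\{p_1(\tau,\theta),p_2(\tau,\theta)\},\qquad\tau\in[0,S], \]
with $p_1\equiv1/L$ and $p_2$ smooth, such that:
\begin{enumerate}[{\rm (1)}]
\item $A_0\ge A_*$, and $(e^7+1)A_S<1$ on $\Delta$,
\item $\nabla^2p_i+p_ig_{\Sph}>0$ on the round sphere $(\Sph^{m-1},g_\Sph)$,
\item $(\partial_\tau+V)p_i\ge0$ wherever $p_i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the hemisphere $\{y_1>0\}$ use the coordinates $\xi_j=y_j/y_1$, $2\le j\le m$. The volume form is $J^{-1}d\xi$, where $J=(1+|\xi|^2)^{m/2}$. Choose $a>0$ so small that $A_*<1$ on the truncated cone $\{|\xi|\le a,\ r\le L\}$. Choose $S$ so that $|\xi|\le ae^{S/2}$ on $\Delta\setminus\{0\}$.

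Let $\Psi(\xi)$ be smooth, compactly supported and equal to $\xi_2\xi_3$ near the ball $\{|\xi|\le ae^{S/2}\}$. Let $J_0$ be the maximum of $J$ on this ball. The field
\[ V=J\,(\partial_{\xi_3}\Psi\,\partial_{\xi_2}-\partial_{\xi_2}\Psi\,\partial_{\xi_3}), \]
extended by zero, is divergence-free. It equals $J(\xi_2\partial_{\xi_2}-\xi_3\partial_{\xi_3})$ on the ball. Therefore the quadratic forms
\[ q_\tau(\xi)=a^{-2}\big(e^{-\tau}\xi_2^2+e^{4J_0\tau}(\xi_3^2+\dots+\xi_m^2)\big) \]
satisfy $(\partial_\tau+V)q_\tau\ge q_\tau$ on the ball, which contains $\{q_\tau\le1\}$ for all $\tau\in[0,S]$. Define
\[ H_\tau(y)=\sqrt{y_1^2+3q_\tau(y_2,\dots,y_m)}-2y_1. \]
The set $\{H_\tau\le0\}$ is the cone over $\{q_\tau(\xi)\le1\}$. On the unit sphere, at the zeros of $H_\tau$, we have $(\partial_\tau+V)H_\tau=\frac34y_1(\partial_\tau+V)q_\tau>0$. By compactness there is $K$ such that $KH_\tau+(\partial_\tau+V)H_\tau>0$ on $\{H_\tau\ge0\}$.

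Put $p_2=K'e^{K\tau}H_\tau(\theta)$ with $K'>0$. Then (3) holds. So does (2), because $H_\tau$ is a Euclidean norm minus a linear function. On $\Delta$ we have $H_S\le0$, hence $A_S=r/L$. As $K'\to\infty$, the compact sets $\{A_0\le1\}$ decrease to the truncated cone above. For large $K'$ they lie in $\{A_*<1\}$, and (1) follows.
\end{proof}

Fix a smooth non-decreasing function $\psi:\R\to[0,7]$ which vanishes on $(-\infty,-2]$, has $\psi'=1$ on $[-1,4]$, and is constant on $[5,\infty)$. Define a convex function $\Phi$ on $[0,\infty)$ by
\[ \Phi(0)=0,\qquad\Phi'(x)=\exp\psi\big(\delta\log(x/\lambda)\big). \]
Then $1\le\Phi'\le e^7$ and $\Phi''(x)=O(\delta/x)$, and $\Phi(x)=x$ near $0$.

\begin{lemma}\label{convmodel}
Take $V$ and $p_i$ from Lemma~$\ref{family}$, and let $\tau(s)$ have values in $[0,S]$. Put $P_i=rp_i(\tau(s),\theta)$. If $b$ and $\delta$ are small, then $\Hess_h\Phi(P_i)\ge0$ at every point $y\ne0$ where $P_i\ge r/L$.
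\end{lemma}

\begin{proof}
We drop the index $i$. Freeze $N$ and $\tau$ at the given point. Then $h$ becomes the cone metric $N^2dr^2+r^2g_\Sph$, and $P$ becomes homogeneous. Its Hessian has no radial or mixed components and equals $r(\nabla^2p+N^{-2}p\,g_\Sph)$. For small $b$ this is at least $c|r\,d\theta|^2/r$, by Lemma~\ref{family}(2). If $s\notin(0,3)$, this is the actual Hessian of $P$, and we are done.

Let $s\in(0,3)$. Then $\delta\log(P/\lambda)=s+O(\delta)\in[-1,4]$, so $\Hess_h\Phi(P)$ is a positive multiple of
\[ \mathcal B=\Hess_hP+\delta\,dP^2/P. \]
This form differs from the frozen Hessian by $O(\delta/r)$. For a unit vector $X$ tangent to the sphere we obtain
\[ \mathcal B(X,X)\ge\frac c{2r},\qquad\mathcal B(\nu,X)=O(\delta/r). \]

Put $\dot p=\tau'(\partial_\tau+V)p$, which is nonnegative by Lemma~\ref{family}(3). We have $\nu P=(p+\delta\dot p)/N$. Since $\nu$ is a geodesic field,
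\[ \mathcal B(\nu,\nu)=\nu\nu P+\frac{\delta(\nu P)^2}P=\frac\delta{N^2r}\Big(\dot p-p\frac{N'(s)}N+p\Big)+O(\delta^2/r). \]
For small $b$ we have $N'/N\le1/2$. As $p\ge1/L$, it follows that $\mathcal B(\nu,\nu)\ge c'\delta/r$. The squares of the mixed terms are $O(\delta^2/r^2)$, so $\mathcal B$ is positive definite for small $\delta$.
\end{proof}

\section{Twisting along an arc}\label{sec:twist}

\begin{proof}[Proof of Proposition~$\ref{twist}$]
Fix $Q'<Q$, rotate $\Delta$ into the position required in Lemma~\ref{family}, and choose $L$ as there. By hypothesis there is a gauge $A_*$ of gain $Q'$ with $A_*<1$ on $[0,Le_1]$. Take $S$, $V$ and $A_\tau$ from the lemma, and put $A=(e^7+1)A_S$. Then $A<1$ on $\Delta$.

Consider an arc of type $A$, with the notation of Subsection~\ref{coord}. It suffices to find an arbitrarily small modification which keeps the curve, does not shorten it, and makes $\gamma|_{I'}$ an arc of type $A_*$. That arc can then be lengthened by the factor $Q'$.

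\textit{Step~$1$: The construction.}
Choose smooth functions $\sigma,\chi:\R\to[0,1]$ such that $\sigma=1$ near $I'$, $\chi=1$ near $\supp\sigma$, and $\beta=1$ near $\supp\chi$. Let $\tau_*$ be smooth and non-decreasing, with $\tau_*=0$ for $s\le1$ and $\tau_*=S$ for $s\ge2$. Put
\[ \tau(t,s)=S-\sigma(t)\big(S-\tau_*(s)\big). \]

Uniformly in $\delta$ and $\lambda$, we have $\Hess_g(\chi\rho)=\chi D^2\rho+O(1)$, where
\[ D^2\rho=\frac1r\big(\delta\omega'\,dr^2+\omega|r\,d\theta|^2\big)\ge0. \]
Let $F=e^{K_1t}+K_2r^2$ and $w=\chi(t)\rho(r)+F$. If $K_1$ is large, then $K_2$ is large, and then $r_0$ is small, we obtain
\begin{equation}\label{wconv}
\Hess_gw\ge g+\chi D^2\rho\qquad\text{on }\TT.
\end{equation}
Extend $w$ to $M$ by multiplying it by a cutoff function. We take the cutoff equal to $1$ on $\TT$, supported in the slightly larger tube, and depending only on $t$ near the axis. Define
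\begin{gather*}
g_1=g+\ee^2dw^2,\qquad\Xi=|r\,d\theta-\delta(\partial_s\tau)V\,dr|^2-|r\,d\theta|^2,\qquad\wt g=g_1+\Xi,\\
v=-t+\mu\beta(t)+\Phi\big(A_{\tau(t,s)}(y)\big)+\Lambda r^2.
\end{gather*}

The remaining parameters are chosen in the order $\Lambda,r_0,\mu,r_1,\ee,\delta,\lambda$. The first is large and the others are small. The radius $r_1<r_0$ is specified in Step~5, and the only condition on $\lambda$ is $\lambda e^{3/\delta}<r_1$. Constants in estimates on $\TT$ do not depend on these seven parameters. Outside $\TT$ they may depend on $r_0$.

The tensor $\Xi$ is supported in
\[ W=\{t\in\supp\sigma,\ 1\le s\le2\}. \]
The metric $\wt g$ is smooth, and $\wt g-g=O(\ee^2+\delta)$.

\textit{Step~$2$: Comparison with a product.}
Fix $t_0\in I$, and put $a=K_1e^{K_1t_0}>0$ and $\chi_0=\chi(t_0)$. Let $\bar\Xi$ be $\Xi$ with $t$ frozen at $t_0$, and set
\[ \bar g_1=dt^2+|dy|^2+\ee^2(a\,dt+\chi_0\,d\rho)^2,\qquad\bar g=\bar g_1+\bar\Xi. \]
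A derivative in $y$ of $\rho$ or $\Xi$ costs a factor $O(1/r)$, whereas a derivative in $t$ costs $O(1)$. Hence on the slice $\{t=t_0\}$, for $j=0,1,2$, the derivatives in $(t,y)$ satisfy
\begin{equation}\label{jets}
\begin{aligned}
|\partial^j\bar g_1|&\le Cr^{-j},&\qquad|\partial^j(g_1-\bar g_1)|&\le Cr^{1-j},\\
|\partial^j\bar\Xi|&\le C\delta r^{-j},&|\partial^j(\Xi-\bar\Xi)|&\le C\delta r^{1-j}.
\end{aligned}
\end{equation}
For the Christoffel symbols on this slice we have
\begin{equation}\label{chris}
\Gamma_{\wt g}=\Gamma_{\bar g}+O(1),\qquad\Gamma_{\bar g}=O\big((\ee^2+\delta)/r\big).
\end{equation}

Completing the square gives
\begin{equation}\label{product}
\bar g_1=(1+\ee^2a^2)\,d\hat t^{\,2}+h_0,\qquad\bar g=(1+\ee^2a^2)\,d\hat t^{\,2}+h,
\end{equation}
where $h_0$ and $h$ are the metrics \eqref{model} for the function $\tau(t_0,\cdot)$, and
\[ \hat t=t+\frac{\ee^2a\chi_0}{1+\ee^2a^2}\,\rho,\qquad b^2=\frac{\ee^2\chi_0^2}{1+\ee^2a^2}\le\ee^2. \]
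The function $\hat t$ has zero $\bar g$-Hessian. Since $a\chi_0\ge0$, Lemma~\ref{ricmodel} yields
\begin{equation}\label{tconc}
\Hess_{\bar g}(-t)\ge0.
\end{equation}

\textit{Step~$3$: The Ricci curvature.}
The metric $g_1$ is that of the graph of $\ee w$ in $M\times\R$. The second fundamental form of this graph is $\mathrm{II}=\ee(1+\ee^2|dw|^2)^{-1/2}\Hess_gw$. Since $dw$ is bounded, the Gauss equation gives
\[ \Ric_{g_1}=\Ric_g+O(\ee^2)+(\tr\mathrm{II})\,\mathrm{II}-\mathrm{II}^2. \]
Outside $\TT$ we have $\mathrm{II}=O(\ee)$. In $\TT$ the principal curvatures $\kappa_1\le\dots\le\kappa_n$ are nonnegative by \eqref{wconv}, and so $(\tr\mathrm{II})\,\mathrm{II}-\mathrm{II}^2\ge\kappa_{n-1}\mathrm{II}\ge0$. Thus $\Ric_{g_1}\ge\Ric_g-C\ee^2g$ everywhere.

On $W$ we have $\chi=1$, and $\omega$ and $\omega'$ are bounded below by a positive constant. The spheres have dimension $m-1\ge2$, so \eqref{wconv} implies $\kappa_{n-1}\ge c\ee/r$. Hence, on $W$,
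\begin{equation}\label{supply}
\Ric_{g_1}\ge\Ric_g-C\ee^2g+c\ee^2\Big(\frac gr+\frac{\delta\,dr^2+|r\,d\theta|^2}{r^2}\Big).
\end{equation}

To estimate the effect of $\Xi$, take a point of $W$ with $t=t_0$ and magnify by the factor $1/r$. By \eqref{jets}, the $2$-jets of $\bar g_1$, $g_1-\bar g_1$, $\bar\Xi$ and $\Xi-\bar\Xi$ become $O(1)$, $O(r)$, $O(\delta)$ and $O(\delta r)$, respectively. The Ricci tensor is a smooth function of the $2$-jet of the metric. So the second difference
\[ (\Ric_{\wt g}-\Ric_{g_1})-(\Ric_{\bar g}-\Ric_{\bar g_1}) \]
is $O(\delta r)$ after magnification, and $O(\delta/r)$ in the original scale. By \eqref{product} and Lemma~\ref{ricmodel},
\[ \Ric_{\wt g}-\Ric_{g_1}\ge-C\Big(\frac{\delta g}r+\frac{\delta^{3/2}dr^2+\delta^{1/2}|r\,d\theta|^2}{r^2}\Big). \]
If $C\delta^{1/2}\le c\ee^2$, this error is absorbed by the last term of \eqref{supply}. We conclude that $\Ric_{\wt g}\ge\Ric_g-C\ee^2g$ on $M$.

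\textit{Step~$4$: The admissibility of $v$.}
Take a point of $\TT$ with $t=t_0$ and $r>0$. Put $P=rp_i(\tau(t,s),\theta)$, where $i$ realizes the maximum in $A_\tau$ at this point. Then $P\ge r/L$ there. The smooth function
\[ v_*=-t+\mu\beta+\Phi(P)+\Lambda r^2 \]
touches $v$ from below at the point.

Let $\bar P$ be $P$ with $t$ frozen at $t_0$. At our point $\Phi(P)-\Phi(\bar P)$ has first derivatives $O(r)$ and second derivatives $O(1)$. By \eqref{chris}, \eqref{product} and Lemma~\ref{convmodel},
\[ \Hess_{\wt g}\Phi(P)=\Hess_{\bar g}\Phi(\bar P)+O(1)\ge-C\wt g. \]
By \eqref{chris} and \eqref{tconc},
\[ \Hess_{\wt g}(-t+\mu\beta)=(1-\mu\beta')\Hess_{\wt g}(-t)+\mu\beta''dt^2\ge-C\wt g. \]
Finally, $\Hess_{\wt g}r^2=2|dy|^2+O(r+\ee^2+\delta)$. Thus, whenever $\Lambda(r_0+\ee^2+\delta)\le1$,
\[ \Hess_{\wt g}v_*\ge2\Lambda|dy|^2-C_0\wt g. \]
Under the same condition $dv_*$ is bounded, and $\partial_tv_*\le-1/4$ for small $r_0$. So $\wt g\le C_1(|dy|^2+dv_*^2)$. Here $C_0$ and $C_1$ do not depend on $\Lambda$. Choosing $2\Lambda=C_1(C_0+1)$, we get
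\[ \Hess_{\wt g}v_*+2\Lambda\,dv_*^2\ge\wt g. \]

It follows that $e^{2\Lambda v}$ is strictly convex, with a uniform constant, along the $\wt g$-geodesics in $\TT$ which miss the axis. The axis has codimension at least three, so these geodesics are dense. By continuity, $v$ is admissible in the interior of $\TT$.

\textit{Step~$5$: The gluing.}
On $\partial\TT$ we have $\tau=S$. By \eqref{ubound}, the choice of $A$ and $\Phi(x)\le e^7x$, we have there
\[ v-u\le\mu\beta-A_S(y)+(C+\Lambda)r^2\le\mu\beta-\frac r{2L} \]
for small $r_0$. This is negative if $\mu<r_0/(2L)$, since $\beta=-1$ on the end discs. Let $\wt u$ be $\max\{u,v\}$ in $\TT$ and $u$ elsewhere. Then $u\le\wt u\le u+O(\mu+r_0)$.

Choose $r_1$ with $Cr_1<\mu$, where $C$ is as in \eqref{ubound}. Then $v\ge-t+\mu>u$ on the compact set $Z=\supp\chi\times\{r\le r_1\}$. Outside $Z$ the tensor $\Xi$ vanishes, and $w$ is bounded in $C^2$ independently of $\delta$ and $\lambda$. By Lemma~\ref{adm}(3), $u$ is $\wt g$-admissible outside $Z$ for small $\ee$. Together with Step~4, this shows that $\wt u$ is $\wt g$-admissible on $M$.

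Along $\gamma$, the difference $\wt g-g$ is a nonnegative multiple of $dt^2$. So the normal spaces of $\gamma$ and their inner products are unchanged, and $\gamma$ is not shortened. We have $\wt u(\gamma(t))=-t+\mu\max\{\beta,0\}$, and both $du$ and $dv$ are nonnegative on normal vectors. Hence $\gamma$ is a descent curve of $\wt u$. Near $\gamma(I')$ we have
\[ \wt u=-t+\mu+A_0(y)+\Lambda r^2. \]
The derivative of $\wt u\circ\gamma$ with respect to the new arclength has absolute value at most $1$, and $A_0\ge A_*$. Therefore $\gamma|_{I'}$ is of type $A_*$, as required.
\end{proof}

\section{Proof of Theorem~\ref{pvar}}\label{sec:pvar}

We may assume $K\le0$. Let $\Theta(y,r)$ be the ratio of $\HH^n(B_r(y))$ to the volume of an $r$-ball in the $n$-dimensional model space of Ricci curvature $K$. It is non-increasing in $r$ and at most $1$. For $y\in B_1(x)$ and $r\le1$, it has a positive lower bound depending on $n,K,v$. We use the following known results.
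\begin{itemize}
\item Pointed noncollapsed $\RCD(K,n)$-spaces with a lower bound on the volume of the unit ball form a compact class, on which volumes of balls are continuous \cite{DG2}.
\item A noncollapsed $\RCD(0,n)$-space in which $r^{-n}\HH^n(B_r(y))$ is constant is a metric cone with vertex $y$ \cite{DG1}. By cone splitting \cite[Section 1.4]{ABS}, all its vertices lie in an isometric copy of some $\R^j$, $j\le n$.
\item A self-contracted curve in $\R^n$ has length at most $C_n$ times its diameter \cite[Theorem 3.3]{DDDL}. This applies in particular to finite sequences.
\end{itemize}
Put $c_n=2C_n+2$.

\begin{lemma}\label{cover}
For every $a\in(0,1)$ there is $\eta=\eta(n,K,v,a)\in(0,1)$ with the following property. Let $E$ be a subset of the image of a self-contracted curve in $B_1(x)$, with $\diam E\le r\le\eta^2$. Suppose that
\begin{equation}\label{pinch}
\Theta(y,\eta r)-\Theta(y,r/\eta)\le\eta
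\end{equation}
for all $y\in E$. Then $E$ is the union of at most $c_n/a$ sets of diameter at most $ar$.
\end{lemma}

\begin{proof}
Suppose that there are counter-examples with $\eta\to0$. Each contains $l=\lfloor2C_n/a\rfloor+2$ points at mutual distances at least $ar/2$. Order them along the curve, rescale by $1/r$, and pass to a subsequential limit. We obtain a self-contracted sequence of $l$ points in a noncollapsed $\RCD(0,n)$-space. Its diameter is at most $1$, and its length is at least $(l-1)a/2>C_n$. By \eqref{pinch}, each of these points is a vertex. So the sequence embeds isometrically into $\R^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{pvar}$]
Fix $q\in(1,p)$, choose $a\in(0,1)$ with $2c_n\le a^{1-q}$, and take $\eta$ from Lemma~\ref{cover}. Put $r_j=2a^j$. Call $j\ge0$ \emph{bad for $y$} if $r_j>\eta^2$ or if \eqref{pinch} fails for $r=r_j$. The intervals $[\eta r_j,r_j/\eta]$ have bounded overlap, and $\Theta(y,\cdot)$ is monotone with values in $[0,1]$. So each $y$ has at most $J=J(a,\eta)$ bad indices.

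Given $k$, divide the image of $\gamma$ into at most $(k+1)^J$ classes, according to the set of bad indices in $\{0,\dots,k-1\}$. Subdivide each class successively into sets of diameter at most $r_1,\dots,r_k$. At an index which is not bad, Lemma~\ref{cover} splits each set into at most $c_n/a$ pieces. At a bad index, the doubling property splits it into at most $D=D(n,K,a)$ pieces. The total number of sets is at most
\[ (k+1)^JD^J(c_n/a)^k\le(k+1)^JD^J2^{-k}a^{-qk}\le Cr_k^{-q}. \]
This proves the covering estimate, with the exponent $q$.

Put $x_i=\gamma(t_i)$. For $j>i$, self-contractedness gives
\[ d(x_i,x_{i+1})\le d(x_i,x_j)+d(x_{i+1},x_j)\le2d(x_i,x_j). \]
So the points $x_i$ with $d(x_i,x_{i+1})\ge r$ are $(r/2)$-separated, and there are at most $Cr^{-q}$ of them. Summing over dyadic values of $r$ and using $q<p$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{noATB}}\label{sec:ATB}

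It suffices to treat $n=3$, since we can take products with $\R^{n-3}$. On $\Sph^2$, consider the divergence-free field $V(y)=y\times\nabla(y_2y_3)$. On the equator $\{y_3=0\}$ it equals $(y_2^2,-y_1y_2,0)$. Its backward flow therefore carries every point of the equator other than $e_1$ toward $-e_1$.

We construct inductively metrics on $\R^3$ of the form
\[ h_j=\big(1+\Omega_j(r)^2\big)dr^2+|r\,d\theta-\varkappa_j(r)V\,dr|^2. \]
Here $\Omega_j$ is smooth, bounded, non-decreasing and zero near $0$, and $\varkappa_j$ is smooth with compact support in $(0,\infty)$. We require $\Ric_{h_j}>0$ where $r\in\supp\varkappa_j$. Elsewhere $h_j$ is locally the metric of a convex hypersurface of revolution, so $\Ric_{h_j}\ge0$ everywhere. The geodesics from $o$ are the solutions of $r\,d\theta/dr=\varkappa_jV$, and exactly one of them passes through each point other than $o$.

Together with $h_j$ we choose points $z_1,\dots,z_j$ whose comparison angles at $o$ are all greater than $\pi/2$. We also require that their initial directions at $o$ lie on the equator and differ from $e_1$. We start with $h_1=g_E$ and $z_1=e_2$.

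Given $h_j$, choose $S$ so that the time $-S$ flow of $V$ moves these $j$ directions to within $\pi/8$ of $-e_1$. Let $\tau(s)$ increase from $0$ to $S$ on $[1,2]$. In the notation of Section~\ref{sec:cone}, put
\[ \Omega_{j+1}=\Omega_j+b\,\omega(s),\qquad\varkappa_{j+1}=\varkappa_j+\delta\tau'(s). \]
Choose $b$, $\delta$ and $\lambda$ small, in this order. In particular, let the ball $\{s\le3\}$ lie in the region where $h_j=g_E$, and let it contain none of the $z_i$.

For small $b$, the Ricci curvature stays positive where $r\in\supp\varkappa_j$. On $\{s\le3\}$ the new metric is the metric $h$ of \eqref{model}. The radial and tangential sectional curvatures of $h_0$ are $b^2\delta\omega\omega'/(N^4r^2)$ and $b^2\omega^2/(N^2r^2)$. By Lemma~\ref{ricmodel}, $\Ric_h>0$ on $\{1\le s\le2\}$ once $\delta^{1/2}$ is small compared with $b^2$.

For $h_{j+1}$, the initial directions of $z_1,\dots,z_j$ are within $\pi/8$ of $-e_1$. Put $z_{j+1}=c(e_1+e_2)$ with $0<c<2^{-j}$. By the first variation formula, as $c\to0$, the angle $\wt\angle z_ioz_{j+1}$ tends to a limit which is at least $5\pi/8$. Fix $c$ so that these angles exceed $\pi/2$.

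The difference $h_{j+1}-h_j=O(b+\delta)$ can be made as small as we like. We can therefore arrange that all earlier inequalities persist, and that $h_j$ converges uniformly to a metric uniformly equivalent to $g_E$. The limit is a noncollapsed $\RCD(0,3)$-space, in which $z_j\to o$ and $\wt\angle z_ioz_j\ge\pi/2$ for $i\ne j$.\qed

\section{Questions}\label{sec:q}

Twisting along an arc is not available when $n=3$, because the only volume-preserving flows of a circle are rotations. Theorem~\ref{noATB} shows that the method of \cite{LOZ} does not apply in this dimension either.

\begin{Question}
Are bounded self-contracted curves rectifiable in noncollapsed $\RCD(K,3)$-spaces?
\end{Question}

Our construction relies on the large positive Ricci curvature in \eqref{supply}, so it says nothing about two-sided bounds.

\begin{Question}
Does Theorem~$\ref{pvar}$ hold with $p=1$ for noncollapsed limits of manifolds with $|\Ric|\le n-1$?
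\end{Question}

\end{document}
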